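# Local sufficientness and the de Finetti measure of the $(\theta,\alpha,\beta)$ scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(\theta,\alpha,\beta)$ scheme of Bacallado, Favaro and Trippa defines a nonparametric prior for reversible Markov chains. They characterized it, among mixtures of such chains, by four sufficientness conditions. We show that one of these conditions can be dropped, that two others can be replaced by a single weaker requirement of locality, and that partial exchangeability can replace the mixture assumption. We determine exactly which subsets of the four conditions characterize the scheme, and we identify the Gibbs-type family obtained when the one indispensable condition is relaxed. We then construct the de Finetti measure explicitly. The construction shows that the prior is supported on positive recurrent chains and that, for $\alpha>0$, the number of species discovered in $n$ steps is almost surely asymptotic to a random multiple of $n^{\alpha\beta/2}$.

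## 1. Introduction

A statistician who observes a reversible Markov chain with an unknown set of states, such as a discretized molecular dynamics simulation, needs a prior for its transition kernel. Three questions bear on the choice. Which judgments about prediction lead to the prior? What does a kernel drawn from it look like? How quickly does it expect new states to appear?

For a known finite graph, Diaconis and Rolles [6] proposed the de Finetti measure of the edge-reinforced random walk (ERRW). This measure has an explicit density, and Rolles [16] characterized the walk by sufficientness conditions in the tradition of W. E. Johnson. Bacallado, Favaro and Trippa [2] extended the ERRW to unknown state spaces through the $(\theta,\alpha,\beta)$ scheme. Their Theorem 5.1 concerns a mixture of reversible walks that almost surely visits more than two vertices and satisfies four sufficientness conditions. It states that such a process predicts like the scheme once three vertices have been seen. They also proved that the scheme has a de Finetti measure, without constructing it.

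Sufficientness characterizations are known for the Pitman–Yor process [21], for Gibbs-type and hierarchical priors [1], and for feature models [3]. De Blasi et al. [5] classify exchangeable models by the form of their discovery probability. Palla, Knowles and Ghahramani [14] built a different prior for reversible chains from gamma processes. We know of no earlier result that weakens the four conditions of [2], identifies the de Finetti measure of the scheme, or gives its rate of discovery.

Our main result is that most of the conditions are consequences of reversibility. We allow the probability of creating an edge to be an arbitrary function of all the crossing counts at the current vertex, and we assume no sufficientness condition for the choice among old edges. One condition on the endpoint of a new edge then forces the entire scheme.

The article is organized as follows. Section 2 recalls the scheme, and Section 3 gives the characterization. Section 4 constructs the de Finetti measure, using a random potential of Sabot, Tarrès and Zeng [18]. Section 5 derives the rates of discovery, and Section 6 lists what remains open. All proofs are in the Appendix.

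## 2. The $(\theta,\alpha,\beta)$ scheme with colors

We consider walks $X_0=o,X_1,\ldots$ on multigraphs with loops, in which the edge used at each step is observed. The colors of [2] serve to distinguish parallel edges. We label vertices and edges in order of appearance. The processes of [2] are recovered by attaching independent locations and colors to the labels.

The *record* $z$ of a finite path is the multigraph of traversed edges, rooted at $o$, together with the number $n_e$ of crossings of each edge in either direction. It has $\tau$ edges and $\rho$ vertices, and we call it *proper* if $\rho\ge2$. Let $\epsilon_e=2$ if $e$ is a loop and $\epsilon_e=1$ otherwise. If $x$ is the current vertex, put
$$d_v=\sum_{e\ni v}\epsilon_e,\qquad N_v=\sum_{e\ni v}\epsilon_en_e,\qquad j_v=d_v+\mathbf 1_{v=x}.$$
The *star* $\sigma_v$ is the multiset of pairs $(\epsilon_e,n_e)$ over the edges at $v$. We write $(r)_{n\uparrow q}=\prod_{i=0}^{n-1}(r+iq)$ and $(r)_n=(r)_{n\uparrow1}$.

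By Euler's theorem, a connected rooted multigraph with positive integer counts is a record exactly when $\{v:N_v\text{ odd}\}$ is empty or has the form $\{o,x\}$. The path ends at $o$ in the first case and at $x$ in the second.

**Definition 2.1** ([2], Section 4). Let $\alpha\in[0,1)$, $\beta\in(0,1)$ and $\theta>-\alpha\beta$. In the *$(\theta,\alpha,\beta)$ scheme with colors*, the first edge is new. Afterwards, the walk at $x$ recrosses an edge $e\ni x$, or creates a new edge, with respective probabilities
$$\frac{\epsilon_e(n_e-\beta)}{N_x-\alpha\beta},\qquad \frac{\beta(d_x-\alpha)}{N_x-\alpha\beta}.$$
A new edge ends at a visited vertex $y$, or at a new vertex, with respective probabilities
$$\frac{\beta(j_y-\alpha)}{\theta+\beta(2\tau+1)},\qquad \frac{\theta+\alpha\beta\rho}{\theta+\beta(2\tau+1)}.$$

Sections 4 and 5 allow general initial weights.

**Definition 2.2.** Fix $\alpha\in[0,1)$ and $\beta\in(0,1)$. The *weighted scheme* starts with a countable set $\mathcal S\ni o$ of vertices with summable weights $a_x>0$, finitely many edges on $\mathcal S$ with weights $a_e>0$, and a weight $a_*>0$. From $x$, the walk does one of the following.

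(a) With probability proportional to $\epsilon_ea_e$, it crosses an existing edge $e\ni x$, and $a_e$ increases by 1.

(b) With probability proportional to $\beta a_x$, it crosses a new edge, which receives weight $1-\beta$. First $a_x$ increases by 1. The far end is then an existing vertex $y$ or a new vertex, with probabilities proportional to $a_y$ and $a_*$. In the first case $a_y$ increases by 1. In the second, the new vertex receives weight $1-\alpha$ and $a_*$ increases by $\alpha$.

**Remark 2.1.** Merging parallel edges gives Definition 2.1 of [2], with weight $\beta a_x$ on $(x,\zeta)$ and $\theta=\beta a_*$. Conditional on any nonempty initial path, each of the two processes above continues as a weighted scheme. Results on weighted schemes therefore cover posteriors as well as priors.

## 3. Sufficientness characterization

**Definition 3.1.** A random walk is *admissible* if

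(i) the probability of a path is a function $p(z)$ of the isomorphism class of its record;

(ii) every finite path has positive probability;

(iii) almost surely, the walk visits a vertex other than $o$.

The processes in Theorem 5.1 of [2] are admissible. Mixtures of reversible walks satisfy (i), and (ii) follows from the requirement there that the predictive probabilities lie in $(0,1)$. We assume neither recurrence nor a mixture representation.

The visit count used in [2] equals $1+N_x/2$. The four conditions of that paper thus read as follows, for a nonempty path ending at $x$.

- **Condition 1.** The probability of recrossing $e\ni x$ is a function of $(\epsilon_e,n_e,N_x)$.
- **Condition 2.** The probability that the next edge is new is a function of $(N_x,d_x)$.
- **Condition 3.** Given that the next edge is new, it ends at a visited vertex $y$ with probability $h(\tau,j_y)$.
- **Condition 4.** Given that the next edge is new, the probability that it ends at a new vertex is a function of $(\tau,\rho)$.

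We introduce two weaker conditions.

- **Condition L.** The probability that the next edge is new is a function $g(\sigma_x)$ of the star at $x$.
- **Condition 3′.** Condition 3 holds with a function $h(\tau,\rho,j_y)$.

Each of Conditions 1 and 2 implies Condition L. The processes that satisfy Conditions L and 3′ turn out to be reversible analogues of the Gibbs partitions of Gnedin and Pitman [8].

**Definition 3.2.** Let $\beta\in[0,1)$ and $\lambda>-\beta$. Let $V_{\tau,\rho}>0$, for $1\le\rho\le\tau+1$, satisfy $V_{0,1}=1$ and
$$V_{\tau,\rho}=\{\lambda\rho+\beta(2\tau+1)\}V_{\tau+1,\rho}+V_{\tau+1,\rho+1}.\tag{3.1}$$
The *Gibbs scheme* is obtained by replacing the two pairs of probabilities in Definition 2.1 with
$$\frac{\epsilon_e(n_e-\beta)}{N_x+\lambda},\qquad\frac{\lambda+\beta d_x}{N_x+\lambda}\tag{3.2}$$
and
$$(\lambda+\beta j_y)\frac{V_{\tau+1,\rho}}{V_{\tau,\rho}},\qquad\frac{V_{\tau+1,\rho+1}}{V_{\tau,\rho}}.\tag{3.3}$$

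Multiplying these probabilities along a nonempty path gives $p(z)=V_{\tau,\rho}\Pi(z)$, where
$$\Pi(z)=\frac{\prod_e\epsilon_e^{\,n_e-1}(1-\beta)_{n_e-1}\ \prod_v(\lambda+\beta)_{d_v-1\uparrow\beta}}{(\lambda+2)_{\lceil N_o/2\rceil-1\uparrow2}\ \prod_{v\ne o}(\lambda+1)_{\lfloor N_v/2\rfloor\uparrow2}}.$$
We set $\Pi=1$ for the empty path. In particular, every Gibbs scheme satisfies (i) and (ii).

The characterization rests on two lemmas. In both, the walk is admissible and satisfies Conditions L and 3′.

**Lemma 3.1.** *There are $\delta\ge0$ and positive numbers $V_{\tau,\rho}$, $2\le\rho\le\tau+1$, with the following property. At every proper record, a new edge ends at a visited vertex $y$ with probability $\{1+\delta(j_y-1)\}V_{\tau+1,\rho}/V_{\tau,\rho}$, and at a new vertex with probability $V_{\tau+1,\rho+1}/V_{\tau,\rho}$.*

**Lemma 3.2.** *There are $\beta\in[0,1)$ and $\lambda>-\beta$, with $\delta=\beta/(\lambda+\beta)$, such that (3.2) holds at every proper record.*

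**Theorem 3.1.** *The following statements hold for admissible walks.*

*(a) Conditions L and 3′ hold if and only if the walk is a Gibbs scheme. In particular, they imply Conditions 1, 2 and 4.*

*(b) Conditions L and 3 hold if and only if the walk is a $(\theta,\alpha,\beta)$ scheme with colors, for some $\alpha\in[0,1)$, $\beta\in(0,1)$ and $\theta>-\alpha\beta$.*

*(c) A subset of Conditions 1–4 forces the walk to be such a scheme if and only if it contains Condition 3 and at least one of Conditions 1 and 2. The same is true within the class of admissible mixtures of reversible walks.*

**Remark 3.1.** Part (b) also strengthens the conclusion of Theorem 5.1 in [2]. It identifies the law from the first step. It also gives the exact parameter range, whereas the earlier statement allows $\beta=0$ and $\theta>-2\alpha\beta$.

**Remark 3.2.** For an exchangeable sequence, the analogue of Condition L is vacuous, since the discovery probability is always a function of the counts. Its strength here comes from the fact that an edge between distinct vertices belongs to two stars.

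## 4. de Finetti representation of the scheme

Fix a weighted scheme. From now on $a_x$, $a_e$ and $a_*$ denote its initial weights, and $a=a_*+\sum_{x\in\mathcal S}a_x$. We build a random network on $\mathcal S\sqcup\mathbb N$ in three steps. Gamma variables have unit scale, and each draw is independent of the others given its parameters.

*Step 1: vertex masses.* Draw $\xi_x\sim\mathrm{Gamma}(a_x)$ for $x\in\mathcal S$, $\xi_*\sim\mathrm{Gamma}(a_*)$, and $(P_i)$ from the Poisson–Dirichlet distribution $\mathrm{PD}(\alpha,a_*)$. Set $\xi_i=\xi_*P_i$ for $i\in\mathbb N$. Draw $R>0$ with $R^2\sim\chi^2_a$. Let $(s_v)_{v\in\mathcal S\sqcup\mathbb N}$ be proportional to $(\xi_v)$, with sum $R$.

*Step 2: edges.* Give each initial edge a value $W_e\sim\mathrm{Gamma}(a_e)$. For every unordered pair $\{x,y\}$, including $x=y$, add one edge for each point $W_e$ of a Poisson process with intensity
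$$\omega_{xy}\,\frac{\beta\,w^{-1-\beta}e^{-w}}{\Gamma(1-\beta)}\,dw,\qquad\omega_{xy}=\frac{s_xs_y}{1+\mathbf 1_{x=y}}.$$
Let $A_{xy}$ be the sum of $\epsilon_eW_e$ over the edges joining $x$ and $y$. Almost surely, all entries of $A$ are positive. Their sum is finite, because its mean given $s$ is $\beta R^2+2\sum_ea_e$.

*Step 3: elimination with random pivots.* Renumber the vertices $0,1,2,\ldots$ with $o=0$, and put $A^{(0)}=A$. Given $A^{(k-1)}$, indexed by $\{0,k,k+1,\ldots\}$, let $\eta_k=\sum_{y\ne k}A^{(k-1)}_{ky}$. Draw $u_k>0$ with density $(2\pi u)^{-1/2}\exp\{-(u-\eta_k)^2/(2u)\}$, and set
$$A^{(k)}_{xy}=A^{(k-1)}_{xy}+A^{(k-1)}_{xk}A^{(k-1)}_{ky}/u_k,\qquad x,y\in\{0,k+1,k+2,\ldots\}.$$
Define $H^{(k)}_0=1$, $H^{(k)}_x=0$ for $x>k$, and
$$H^{(k)}_x=\frac1{u_x}\sum_{y\ne x}A^{(x-1)}_{xy}H^{(k)}_y,\qquad x=k,k-1,\ldots,1.\tag{4.1}$$
These vectors increase with $k$, and we call their limit $H$. Finally, put $b_k=A^{(k-1)}_{kk}+u_k$ for $k\ge1$, and $b_0=\lim_kA^{(k)}_{00}$.

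**Remark 4.1.** Each step has a precedent. Finite-dimensional versions of the masses appear as auxiliary variables in the Gibbs sampler of [2], and Poisson multigraphs with product intensities are studied in [4]. Sabot and Tarrès [17] represented the ERRW as a vertex-reinforced jump process with gamma conductances. Step 3 generates the potential associated with that process. For finite graphs, its Laplace transform and the elimination argument are due to [18]; see also [12], and [19] for locally finite graphs. Our graph is not locally finite, so we prove the version we need.

**Lemma 4.1.** *Apply Step 3 to a fixed symmetric matrix $A$ with positive entries and finite sum. Almost surely, $b_x$ and $H_x$ are positive and finite, and $\sum_yA_{xy}H_y=b_xH_x$ for every $x$. If $t_x\ge1$, with equality for all but finitely many $x$, then*
$$\mathbb E\exp\Big\{-\frac12\sum_x(t_x^2-1)b_x\Big\}=\exp\Big\{-\frac12\sum_{x,y}A_{xy}(t_xt_y-1)\Big\}\prod_{x\ne0}\frac1{t_x}.\tag{4.2}$$
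*For each $r\in(0,1)$ there is a constant $C_r$, depending only on $r$, such that for $x\ne0$,*
$$\mathbb E\min\{1,\sqrt{b_x}\,H_x\}\le\sqrt{A_{xx}}+C_r\Big(\sum_{y\ne x}A_{xy}\Big)^r.\tag{4.3}$$

**Theorem 4.1.** *Give each edge $e$ with ends $x,y$ the conductance*
$$c_e=W_eH_xH_y.$$
*Then $\sum_ec_e<\infty$ almost surely. The weighted scheme has the law of the walk from $o$ which, given the network, leaves $x$ through $e\ni x$ with probability proportional to $\epsilon_ec_e$. In particular, its de Finetti measure is supported on positive recurrent reversible chains.*

## 5. The rate of species discovery

Let $\tau_n$ and $K_n$ be the numbers of edges and vertices that a weighted scheme creates in $n$ steps. We realize the scheme on the network of Theorem 4.1.

**Theorem 5.1.** *Almost surely,*
$$\frac{\tau_n}{n^\beta}\longrightarrow\frac{\big(\sum_xs_xH_x^\beta\big)^2}{2\big(\sum_ec_e\big)^\beta}\in(0,\infty).$$
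*If $\alpha>0$, then $K_n/n^{\alpha\beta/2}$ converges almost surely to a limit in $(0,\infty)$. If $\alpha=0$, then $K_n/\log n\to\beta a_*/2$ almost surely.*

By Remark 2.1, the same rates hold for the scheme of Definition 2.1, where the logarithmic limit is $\theta/2$. The exponent $\alpha\beta/2$ quantifies the observation in [2] that larger values of $\beta$ produce many more states. It is the same under every posterior, so a user who fixes $\alpha$ and $\beta$ also fixes the long-run order of species discovery.

## 6. Discussion

Of the four conditions in [2], only Condition 3 cannot be omitted. Once it is adopted, locality determines the scheme, and the corresponding prior has the hierarchical form of Section 4.

We have not determined the extreme solutions of (3.1), which would be a natural step toward the de Finetti measures of all Gibbs schemes. Nor have we classified the walks that satisfy Condition L alone. Sections 4 and 5 exclude the boundary cases $\beta\in\{0,1\}$ and $a_*=0$.

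## Appendix: Proofs from Sections 3, 4 and 5

For a record $z$ ending at $x$, let $z+e$ denote the record after one more crossing of $e\ni x$, and $z+xy$ the record after crossing a new edge to $y$. Let $z+\ell_y$ be obtained by inserting a new loop of count 1 at any vertex $y$ of $z$. By Euler's theorem this is again a record ending at $x$.

For a star $\sigma$, we write $\sigma+e$ when the count of $e$ is raised by one, and $\sigma+\langle k\rangle$ when a nonloop edge of count $k$ is added. Put $g_1=g(\langle1\rangle)\in(0,1)$. In the first two proofs all records are proper.

### Proof of Lemma 3.1

*Inserting a loop.* Let $z$ end at $x$, and let $y\ne x$ be a vertex of $z$. The record $z+\ell_y+xy$ can be reached from $z+\ell_y$ in one step, or from $z$ by stepping to $y$ and then creating the loop. Equate the two probabilities and cancel $g(\sigma_x)h(\tau+1,\rho,d_y+2)$. This gives
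$$p(z+\ell_y)=p(z)\,g(\sigma_y+\langle1\rangle)\,h(\tau,\rho,d_y).\tag{A.1}$$

By Condition L,
$$\sum_{e\ni x}\frac{p(z+e)}{p(z)}=1-g(\sigma_x)=\sum_{e\ni x}\frac{p(z+e+\ell_y)}{p(z+\ell_y)}.$$
If $e$ does not lead to $y$, then (A.1), applied to $z+e$, shows that its terms on the two sides agree. If it does lead to $y$, then $p(z+e+\ell_y)=p(z+e)g(\sigma_y+e)h(\tau,\rho,d_y+1)$. Hence
$$\sum_{e\text{ joining }x,y}p(z+e)\big[g(\sigma_y+e)h(\tau,\rho,d_y+1)-g(\sigma_y+\langle1\rangle)h(\tau,\rho,d_y)\big]=0.\tag{A.2}$$

*Factorizing $h$.* Take any star $\sigma$ of degree $d$ with a nonloop edge $e$. Realize it at $y$ in a graph on three vertices $x,y,w$, with $e$ leading to $x$ and all its other nonloop edges leading to $w$. Add an edge $xw$ whose count makes $N_w$ even, and add loops at $x$ until $\tau=d+1$. Root the graph at $y$ if $N_y$ is odd, and at $x$ otherwise. The result is a record ending at $x$ for which (A.2) has a single term. Therefore
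$$g(\sigma+\langle1\rangle)=r(d)\,g(\sigma+e),\qquad r(d):=\frac{h(d+1,3,d+1)}{h(d+1,3,d)}.\tag{A.3}$$

Now let $2\le\rho\le\tau+1$ and $1\le d\le2\tau+1-\rho$. Some connected multigraph with $\tau$ edges and $\rho$ vertices has a vertex $y$ of degree $d$. To construct one, choose positive degrees with sum $2\tau$, one of them equal to $d$. Lower them to positive degrees with sum $2\rho-2$, take a tree with those degrees, and pair the remaining half-edges.

Give every edge count 2 and root this graph at a neighbor $x\ne y$ of $y$. Then (A.2) and (A.3) give $h(\tau,\rho,d+1)=r(d)h(\tau,\rho,d)$. Since $j_y\le2\tau+2-\rho$ in every record, it follows that
$$h(\tau,\rho,j)=h_{\tau,\rho}\,\varphi(j),\qquad\varphi(j):=\prod_{i=1}^{j-1}r(i),$$
for all arguments that occur with $\rho\ge2$.

*The function $\varphi$ is affine.* Let $q(z)=1-h_{\tau,\rho}\sum_v\varphi(j_v)$ be the probability that a new edge leads to a new vertex. Let $z$ end at $x$, and put $z'=z+xu$, where $u$ is a new vertex. For $y\ne x$ in $z$, compute $p(z+xu+\ell_y)$ by applying (A.1) before and after the step to $u$. This gives
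$$q(z+\ell_y)\,h_{\tau,\rho}=q(z)\,h_{\tau+1,\rho+1}.\tag{A.4}$$

Write $\sigma=\sigma_x$ and $d=d_x$. Consider two excursions from $x$ to new vertices. Excursion $D$ returns along the same edge, and excursion $O$ returns along a new edge. Performing them in either order gives the same record. After cancelling $p(z)g(\sigma)q(z)g_1(1-g_1)$, we obtain
$$g(\sigma+\langle2\rangle)\,q(z+D)\,h_{\tau+2,\rho+2}\,\varphi(d+2)=g(\sigma+\langle1\rangle+\langle1\rangle)\,q(z+O)\,h_{\tau+1,\rho+1}\,\varphi(d+1).$$
By (A.3), this reduces to
$$q(z+D)\,h_{\tau+2,\rho+2}=q(z+O)\,h_{\tau+1,\rho+1}.$$
The records $z+O$ and $z'+\ell_x$ have the same values of $\tau$, $\rho$ and $(j_v)$, and hence of $q$. So (A.4), applied to $z'$, shows that the right-hand side is $q(z')h_{\tau+2,\rho+2}$. Thus $q(z+D)=q(z')$, which says that
$$\varphi(d+2)+\varphi(1)=\varphi(d+1)+\varphi(2).$$
This holds for every $d\ge1$. Hence $\varphi(j)=1+\delta(j-1)$, and positivity forces $\delta\ge0$.

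Since $\sum_vj_v=2\tau+1$, we can now write $q(z)=q_{\tau,\rho}$. Equation (A.4) is the compatibility condition for the recursions $V_{\tau+1,\rho}=h_{\tau,\rho}V_{\tau,\rho}$ and $V_{\tau+1,\rho+1}=q_{\tau,\rho}V_{\tau,\rho}$. They therefore define $V$ from any choice of $V_{1,2}>0$. ∎

### Proof of Lemma 3.2

Put
$$F(z)=\frac{p(z)}{V_{\tau,\rho}\prod_v\prod_{i=1}^{d_v-1}\varphi(i)},\qquad\gamma(\sigma_x)=\frac{g(\sigma_x)}{\varphi(d_x)},\qquad\kappa=\frac{1-g_1}{g_1}.$$
Let $z$ end at $x$. Lemma 3.1, equation (A.3) and the law of total probability give, respectively,
$$F(z+xy)=\gamma(\sigma_x)F(z)\quad\text{for every }y\text{, visited or new, including }y=x,\tag{A.5}$$
$$\gamma(\sigma+e)=\gamma(\sigma+\langle1\rangle)\quad\text{for every nonloop edge }e\text{ of }\sigma,\tag{A.6}$$
$$F(z)=\sum_{f\ni x}F(z+f)+\varphi(d_x)F(z+\ell_x).\tag{A.7}$$

If $e$ has count $k$ in a record $w$, let $w^e$ be the record in which $e$ is split into $k$ parallel edges of count 1. We claim that
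$$F(w)=L_kF(w^e),\qquad\text{where } L_1=1,\quad L_{k+1}=\epsilon_e\{\kappa k+\delta(k-1)\}L_k.\tag{A.8}$$
We may assume that $w$ ends at an endpoint of $e$. Otherwise we append a new edge leading to one, which by (A.5) multiplies both sides by the same factor.

*The case $k=2$.* Let $z$ end at $x$. Let $O_y$ be a pair of new edges joining $x$ to a vertex $y\ne x$, visited or new. Put $t=\gamma(\sigma_y+\langle1\rangle)$, where $\sigma_y$ is the star of $y$ in $z$, empty if $y$ is new. We first show that
$$F(\tilde z+O_y)=t\,F(\tilde z+\ell_x)\quad\text{for }\tilde z=z,\ \ \tilde z=z+\ell_x,\ \text{ and }\ \tilde z=z+f\ \ (f\ni x).\tag{A.9}$$
There are three cases.

- If $\tilde z$ ends at $x$, then (A.9) follows directly from (A.5).
- If $\tilde z$ ends at $v\notin\{x,y\}$, append a new edge $vx$ to both records. Both sides acquire the same factor, and the computation of the first case applies.
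- If $\tilde z=z+f$ ends at $y$, let $\tilde\sigma=\sigma_y+f$ and $t'=\gamma(\tilde\sigma+\langle1\rangle+\langle1\rangle)$. By (A.5),
$$t'F(\tilde z+O_y)=F(\tilde z+yx+O_y)=t'F(\tilde z+yx+\ell_x)=t'\gamma(\tilde\sigma)F(\tilde z+\ell_x),$$
and $\gamma(\tilde\sigma)=t$ by (A.6).

Apply (A.7) to $z+O_y$ and to $z+\ell_x$. The vertex $x$ has the same degree in both. By (A.9), all terms match up to the factor $t$, except those for recrossing the added edges. Thus, if $e$ is either edge of $O_y$ and $\ell_x^{(2)}$ is a loop of count 2,
$$2F(z+O_y+e)=t\,F(z+\ell_x^{(2)}).$$
Also $F(z+O_y+xy)=t\,F(z+\ell_x+\ell_x)$, by (A.5) and (A.9). Consequently, for every $y$,
$$\frac{2F(z+O_y+e)}{F(z+O_y+xy)}=\frac{F(z+\ell_x^{(2)})}{F(z+\ell_x+\ell_x)}.\tag{A.10}$$

When $y$ is new, $z+O_y+e$ is reached by going to $y$, returning along the same edge, and going to $y$ along a new edge. The left-hand side of (A.10) is then
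$$\frac{2\,\gamma(\sigma_x)\,(1-g_1)\,\gamma(\sigma_x+\langle2\rangle)}{\gamma(\sigma_x)\,g_1\,\gamma(\sigma_x+\langle1\rangle+\langle1\rangle)}=2\kappa,$$
by (A.6). So both sides of (A.10) equal $2\kappa$ for every $y$. This proves (A.8) for loops of count 2.

Now suppose that $e$ has count 2 in $w$ and joins $x\ne y$. By (A.5) and (A.6), appending new edges does not change $F(w)/F(w^e)$. Append an edge to $x$ if necessary, and then three edges between $x$ and $y$. The resulting record has the form $z+O_y+e$, so the ratio is $\kappa$.

*The inductive step.* Assume (A.8) for counts up to $k\ge2$. Let $e$ have count $k+1$ in $w$, which ends at an endpoint of $e$. Then $w=z+e$ for a record $z$ ending at an endpoint $x$ of $e$.

Subtract $L_k$ times (A.7) for $z^e$ from (A.7) for $z$. By the inductive hypothesis, the left-hand sides cancel, as do the terms with $f\ne e$. Each of the $k$ parallel edges contributes $L_2F(w^e)$ to the equation for $z^e$. Moreover,
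$$F(z+\ell_x)=L_kF(z^e+\ell_x)=L_kF(w^e),$$
and splitting raises $\varphi(d_x)$ by $\delta\epsilon_e(k-1)$. Therefore
$$F(w)=L_k\{kL_2+\delta\epsilon_e(k-1)\}F(w^e)=L_{k+1}F(w^e),$$
which proves (A.8).

*The predictive rule.* Let $z$ end at $x$, and let $e$ join $x$ to $y$. The records $z+e$ and $z+xy$ coincide once $e$ is split. By (A.5) and (A.8), the probability of recrossing $e$ is therefore
$$\epsilon_e\{\kappa n_e+\delta(n_e-1)\}\gamma(\sigma_x).$$
The probability of a new edge is $\{1+\delta(d_x-1)\}\gamma(\sigma_x)$. These probabilities sum to one, so $1/\gamma(\sigma_x)=(\kappa+\delta)N_x+1-\delta$. This is (3.2), with $\beta=\delta/(\kappa+\delta)$ and $\lambda=(1-\delta)/(\kappa+\delta)$. ∎

### Proof of Theorem 3.1

The "if" statements in (a) and (b) are immediate from the definitions.

(a) Multiply the array of Lemma 3.1 by $(\lambda+\beta)^{-(\tau-\rho+1)}$, and choose $V_{1,2}=\mathbb P(X_1\ne o)$. Then (3.2) and (3.3) hold at proper records. Hence $p=V\Pi$ for every path whose first step is not a loop. Every closed proper path can be rotated to have this property. Every other proper path can be closed by one new edge, and this multiplies $p$ and $V\Pi$ by the same factor. So $p=V\Pi$ on all proper records.

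Now let $z$ have one vertex and $\tau\ge0$ loops. By (iii), $p(z)$ is the sum of the probabilities of its extensions stopped on first leaving $o$. Under (3.2), a new edge is eventually created with probability one, because $\sum_i(N_o+2i+\lambda)^{-1}=\infty$. Summing out the recrossings between successive new edges therefore gives $p(z)=V_{\tau,1}\Pi(z)$, where
$$V_{\tau,1}:=\sum_{m\ge\tau}V_{m+1,2}\prod_{i=\tau}^{m-1}\{\lambda+\beta(2i+1)\}.\tag{A.11}$$
In particular, the series converges and $V_{0,1}=1$. Recursion (3.1) follows from (A.11) when $\rho=1$, and from the normalization of (3.3) when $\rho\ge2$. The walk is thus a Gibbs scheme.

(b) By (a), the walk is a Gibbs scheme. The value $j_y=1$ occurs for all $2\le\rho\le\tau+1$. So Condition 3 implies that $V_{\tau+1,\rho}/V_{\tau,\rho}$ does not depend on $\rho\ge2$. Write this ratio as $1/\{\theta_\tau+\beta(2\tau+1)\}$. By (3.1),
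$$\frac{V_{\tau+1,\rho+1}}{V_{\tau,\rho}}=\frac{\theta_\tau-\lambda\rho}{\theta_\tau+\beta(2\tau+1)}.$$
Computing $V_{\tau+2,3}/V_{\tau,2}$ in the two possible orders gives $\theta_{\tau+1}=\theta_\tau=:\theta$. Positivity for all $\rho$ forces $\lambda\le0$. Since $\lambda>-\beta$, we get $\beta>0$ and $\alpha:=-\lambda/\beta\in[0,1)$.

By Stirling's formula, the $m$th term of (A.11) is of exact order $m^{-1-(\alpha+\theta/\beta)/2}$. Convergence forces $\theta>-\alpha\beta$. The equation $V_{0,1}=1$ then determines $V_{1,2}$, and hence the whole array, from $(\theta,\alpha,\beta)$.

The scheme of Definition 2.1 is a Gibbs scheme with the same ratios for $\rho\ge2$. It satisfies (iii), because $\sum_\tau(\theta+\alpha\beta)/\{\theta+\beta(2\tau+1)\}=\infty$. It therefore has the same array and the same law.

(c) Sufficiency follows from (b). Every other subset is contained in $\{1,2,4\}$ or in $\{3,4\}$. Take $\alpha=0$ and mix two schemes with equal weights.

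- If they have the same $\beta$ and different $\theta$, the mixture is the Gibbs scheme with the averaged array. It satisfies Conditions 1, 2 and 4.
- If they have the same $\theta/\beta$ and different $\beta$, they choose the endpoint of a new edge by the same rule. The mixture satisfies Conditions 3 and 4.

Both examples are admissible, and both are mixtures of reversible walks by Proposition 4.3 of [2]. We now use Theorem 5.1, whose proof does not depend on the present theorem. In both examples, the number of visited vertices divided by $\log n$ has a limit that takes two different values with positive probability. Under a single scheme, that limit is a constant or $+\infty$. ∎

### Proof of Lemma 4.1

We use the classical integral
$$\int_0^\infty(2\pi u)^{-1/2}e^{-t^2u/2-\eta^2/(2u)}\,du=t^{-1}e^{-t\eta},\qquad t,\eta>0.\tag{A.12}$$
Differentiating in $\eta$ shows that $1/u_k$ has mean $1/\eta_k$ given $u_1,\ldots,u_{k-1}$.

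*The Laplace transform.* Let $Q_k=\frac12\sum_{x,y}A^{(k)}_{xy}(t_xt_y-1)\ge0$ and
$$M_k=\exp\Big\{-Q_k-\frac12\sum_{x=1}^k(t_x^2-1)b_x\Big\}\prod_{x=1}^kt_x.$$
With $\tilde\eta_k=\sum_{y\ne k}A^{(k-1)}_{ky}t_y$, we have
$$\frac{M_k}{M_{k-1}}=t_k\exp\Big\{t_k\tilde\eta_k-\eta_k-\frac{(t_k^2-1)u_k}2-\frac{\tilde\eta_k^2-\eta_k^2}{2u_k}\Big\}.$$
By (A.12), $(M_k)$ is a martingale, and it is bounded by $\prod_xt_x$. For large $k$,
$$Q_k=\tfrac12(t_0^2-1)A^{(k)}_{00}+(t_0-1)\sum_{y>k}A^{(k)}_{0y}.$$

To control the last sum, fix $k$. For $0\le i\le k$, let $Y_i$ be the sum of $A^{(i)}_{xy}$ over $x\in\{0,i+1,\ldots,k\}$ and $y>k$. If $v=\sum_{y>k}A^{(i-1)}_{iy}$, then
$$Y_i=Y_{i-1}-v+v(\eta_i-v)/u_i,$$
so $(Y_i)$ is a supermartingale. Hence
$$\mathbb E\sum_{y>k}A^{(k)}_{0y}\le Y_0\le\sum_x\sum_{y>k}A_{xy}\longrightarrow0\qquad(k\to\infty).$$
Bounded convergence now gives (4.2). Taking $t_x=1$ for $x\neq0$ and letting $t_0\downarrow1$ shows that $b_0<\infty$ almost surely.

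*The linear equations.* Step 3 is Gaussian elimination, with positive pivots $u_x$, for the system
$$b_xH^{(k)}_x=\sum_yA_{xy}H^{(k)}_y\quad(1\le x\le k),\qquad H^{(k)}_0=1,\qquad H^{(k)}_y=0\quad(y>k).$$
Thus (4.1) gives its unique solution. The same substitutions give $\sum_yA_{0y}H^{(k)}_y=A^{(k)}_{00}$. By monotone convergence, $\sum_yA_{xy}H_y=b_xH_x$ for every $x$. The equation at $0$ shows that $H$ is finite, and positivity is clear from (4.1).

*The moment bound.* Exchanging the labels $1$ and $x$ does not change the law of $b$, by (4.2). Nor does it change the system above when $k\ge x$. We may therefore assume that $x=1$.

Backward induction in (4.1) gives $\mathbb E[H_y^{(k)}\mid u_1,\ldots,u_{y-1}]\le1$. It follows that $\mathbb E[H_1\mid u_1]\le\eta_1/u_1$. By concavity,
$$\mathbb E\min\{1,\sqrt{b_1}H_1\}\le\mathbb E\min\Big\{1,\ \sqrt{A_{11}}\,\frac{\eta_1}{u_1}+\frac{\eta_1}{\sqrt{u_1}}\Big\}\le\sqrt{A_{11}}+\eta_1^r\,\mathbb Eu_1^{-r/2}.$$
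By (A.12), the Laplace transform of $u_1$ is at most that of a $\chi_1^2$ variable. Negative moments are integrals of the Laplace transform, so $\mathbb Eu_1^{-r/2}\le\mathbb E(\chi_1^2)^{-r/2}<\infty$. ∎

### Proof of Theorem 4.1

We use two facts about $\mathrm{PD}(\alpha,a_*)$. Its $k$th correlation function is proportional to
$$\prod_{i=1}^kv_i^{-1-\alpha}\Big(1-\sum_{i=1}^kv_i\Big)^{a_*+k\alpha-1}\tag{A.13}$$
on the simplex ([9], Theorem 2.1). For positive integers $d_1,\ldots,d_k$, Pitman's sampling formula ([15], Section 3.2) states that
$$\mathbb E\sum_{i_1,\ldots,i_k\text{ distinct}}\ \prod_lP_{i_l}^{d_l}=\frac{(a_*)_{k\uparrow\alpha}\prod_l(1-\alpha)_{d_l-1}}{(a_*)_{d_1+\cdots+d_k}}.\tag{A.14}$$

*Summability.* Fix $r\in(\alpha,1)$. By (A.13), $\mathbb E\sum_iP_i^r<\infty$. For $x\in\mathcal S$, we have $\mathbb E\xi_x^r=\Gamma(a_x+r)/\Gamma(a_x)=O(a_x)$. So $\sum_xs_x^r<\infty$ almost surely.

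Except at the finitely many endpoints of initial edges,
$$\mathbb E[A_{xx}\mid s]=\beta s_x^2,\qquad\mathbb E\Big[\sum_{y\ne x}A_{xy}\Bigm|s\Big]\le\beta Rs_x.$$
Hence (4.3) and Jensen's inequality give $\sum_x\min\{1,\sqrt{b_x}H_x\}<\infty$ almost surely. Therefore $2\sum_ec_e=\sum_xb_xH_x^2<\infty$, and the walk on the network is positive recurrent.

*Closed paths under the scheme.* Fix a nonempty path that ends at $o$. Initial vertices and edges keep their names, and the others are labeled in order of appearance. Suppose that the path creates $\tau$ edges and $k$ vertices. Let $U$ be its set of vertices, $m_x$ its number of departures from $x$, and $d_x$ the degree of $x$ in the created edges.

For a created vertex, put formally $a_x=-\alpha$. Define
$$w_x=\mathbf 1_{x\ne o}+\beta a_x+\sum_{\text{initial }e\ni x}\epsilon_ea_e>0.$$
At the $(i+1)$th departure from $x$, the total weight of the options in Definition 2.2 is $w_x+2i$. The scheme therefore gives the path probability
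$$\frac{\Lambda_1\Lambda_2}{\prod_{x\in U}(w_x)_{m_x\uparrow2}},\tag{A.15}$$
where
$$\Lambda_1=\prod_{\text{initial }e}\epsilon_e^{\,n_e}(a_e)_{n_e}\prod_{\text{created }e}\beta\,\epsilon_e^{\,n_e-1}(1-\beta)_{n_e-1},$$
$$\Lambda_2=\frac{(a_*)_{k\uparrow\alpha}}{(a+1)_{\tau\uparrow2}}\prod_{x\in U\cap\mathcal S}(a_x)_{d_x}\prod_{x\in U\setminus\mathcal S}(1-\alpha)_{d_x-1}.$$

*Closed paths in the network.* The walk goes from $x$ to $y$ through $e$ with probability $\epsilon_eW_eH_y/(b_xH_x)$. The factors $H$ cancel along a closed path, so the probability of our path is
$$\mathbb E\sum\prod_e(\epsilon_eW_e)^{n_e}\prod_{x\in U}b_x^{-m_x}.$$
The sum runs over injective assignments of the created vertices to $\mathbb N$, and of the created edges to Poisson edges with the right endpoints. All integrands below are nonnegative, so sums and integrals may be interchanged. Write
$$b_x^{-m_x}=\frac1{2^{m_x}\Gamma(m_x)}\int_0^\infty l_x^{m_x-1}e^{-l_xb_x/2}\,dl_x.$$
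Put $t_x=\sqrt{1+l_x}$ on $U$, and $t_x=1$ elsewhere. We integrate out the three steps of the construction in reverse order.

First, (4.2) replaces $\prod_xe^{-l_xb_x/2}$ by
$$\exp\Big\{-\sum_eW_e(t_xt_y-1)\Big\}\prod_{x\ne o}t_x^{-1},$$
where $x,y$ in the sum are the ends of $e$.

Second, we integrate over $W$ given $s$, using the multivariate Mecke formula ([11], Theorem 4.4). An initial edge contributes $\epsilon_e^{n_e}(a_e)_{n_e}(t_xt_y)^{-a_e-n_e}$. A created edge contributes $\epsilon_e^{n_e}\omega_{xy}\beta(1-\beta)_{n_e-1}(t_xt_y)^{\beta-n_e}$. The Laplace functional of the Poisson processes contributes
$$\exp\Big\{-\sum_{\{x,y\}}\omega_{xy}\big((t_xt_y)^\beta-1\big)\Big\}=\exp\Big\{\frac{R^2}2-\frac12\Big(\sum_vs_vt_v^\beta\Big)^2\Big\}.$$
Since the path is closed, $\sum_{e\ni x}\epsilon_en_e=2m_x$. The product of all the factors so far is thus $\Lambda_1\,\Psi_t(s)\prod_{x\in U}t_x^{-2m_x-w_x+\beta a_x}$, where
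$$\Psi_t(s)=\prod_{x\in U}(s_xt_x^\beta)^{d_x}\,\exp\Big\{\frac{R^2}2-\frac12\Big(\sum_vs_vt_v^\beta\Big)^2\Big\}.$$

Third, we integrate over $s$. Let $\bar s=\sum_{v\notin U}s_v$. Summed over the vertex assignments, the law of $((s_x)_{x\in U},\bar s)$ has density proportional to
$$\bar s^{\,a-\sum_{x\in U}a_x-1}\prod_{x\in U}s_x^{a_x-1}\ e^{-R^2/2},\qquad R=\bar s+\sum_{x\in U}s_x.$$
Indeed, (A.13) and the convolution of gamma densities give the same expression for $\xi$, with $e^{-R}$ in place of $e^{-R^2/2}$. The total mass of $\xi$ is $\mathrm{Gamma}(a)$ and is independent of the proportions. Step 1 replaces its density by one proportional to $R^{a-1}e^{-R^2/2}$.

The substitution $s_x\mapsto s_xt_x^\beta$ now gives
$$\mathbb E\sum\Psi_t(s)=\prod_{x\in U}t_x^{-\beta a_x}\ \mathbb E\sum\prod_{x\in U}s_x^{d_x}=\Lambda_2\prod_{x\in U}t_x^{-\beta a_x}.$$
The last equality uses (A.14), the moments of the Dirichlet distribution, $\mathbb ER^{2\tau}=(a)_{\tau\uparrow2}$ and $(a)_{2\tau}=(a)_{\tau\uparrow2}(a+1)_{\tau\uparrow2}$.

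We are left with $\Lambda_1\Lambda_2$ times the product over $x\in U$ of
$$\frac1{2^{m_x}\Gamma(m_x)}\int_0^\infty l^{m_x-1}(1+l)^{-m_x-w_x/2}\,dl=\frac1{(w_x)_{m_x\uparrow2}}.$$
This is (A.15).

For each $j$, the paths that end at the $j$th return to $o$ have total probability one for the walk on the network, by recurrence. They therefore have total probability one for the scheme as well, and the two laws coincide. ∎

### Proof of Theorem 5.1

*A fixed pair of vertices.* We use Karlin's strong law [10, 7]. If a discrete distribution has asymptotically $c\,\varepsilon^{-\beta}$ atoms of mass at least $\varepsilon$ as $\varepsilon\downarrow0$, then the number of distinct values in $m$ independent draws is almost surely asymptotic to $\Gamma(1-\beta)\,c\,m^\beta$.

Almost surely, the number of edges joining $x$ and $y$ with $W_e\ge\varepsilon$ is asymptotic to $\omega_{xy}\varepsilon^{-\beta}/\Gamma(1-\beta)$. Given the network, successive transitions between $x$ and $y$ select their edges independently, with probabilities proportional to $W_e$. By the ergodic theorem, these transitions have limiting frequency $\sum_{e\text{ joining }x,y}c_e/\sum_fc_f$. So the number of edges created between $x$ and $y$ by time $n$ is almost surely asymptotic to
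$$\omega_{xy}\Big(\frac{nH_xH_y}{\sum_fc_f}\Big)^\beta.\tag{A.16}$$

*Summing over pairs.* We use degree martingales like those of preferential attachment [13]. Split each step into two stages. The first selects an old edge or the option of a new one, and updates the departure count and the weight of the current vertex. The second, if the edge is new, selects its far end and updates $\tau$.

Label created vertices in order of discovery. Let $\hat a_x$ and $\hat a_*$ be the current weights, with $\hat a_x=0$ before $x$ is discovered. With $m_x$ and $w_x$ as in the previous proof, define
$$f_x(m)=\prod_{i=0}^{m-1}\Big(1+\frac\beta{w_x+2i}\Big),\qquad\psi(\tau)=\prod_{i=0}^{\tau-1}\Big(1+\frac1{a+1+2i}\Big),\qquad Z_x=\frac{\hat a_x}{f_x(m_x)\psi(\tau)}.$$
In the first stage, the weight of the current vertex $x$ rises by 1 with probability $\beta\hat a_x/(w_x+2m_x)$. In the second, the weight of each existing vertex $y$ rises by 1 with probability $\hat a_y/(a+1+2\tau)$. Hence $Z_x$ is a martingale from the time $x$ appears. Let $\mu_x$ be its value at that time, with $\mu_x=a_x$ for $x\in\mathcal S$.

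A discovery adds $\alpha$ to $\hat a_*$ and $1-\alpha$ to the new vertex. It follows that $\hat a_*/\psi(\tau)+\sum_xZ_x$ is also a martingale, with initial value $a$. Therefore $\sum_x\mathbb E\mu_x\le a$.

For a finite set $J$ of labels, $\sum_{x\notin J}Z_x$ is a nonnegative submartingale with mean at most $\sum_{x\notin J}\mathbb E\mu_x$. By Doob's inequality, its supremum $T_J$ is almost surely finite, and decreases to zero as $J$ exhausts the vertices.

Let $d_x(n)$ be the degree of $x$ in the edges created by time $n$. We have $d_x(n)\le\hat a_x/(1-\alpha)$ and $\inf_xw_x>0$. So there is a constant $C$ such that
$$\sum_{x\notin J}d_x(n)\le C\,n^{\beta/2}(1+\tau_n)^{1/2}\,T_J\qquad(n\ge1).$$
For $J=\varnothing$ the left-hand side is $2\tau_n$, which gives $\tau_n=O(n^\beta)$. The same bound then shows that $\sup_nn^{-\beta}\sum_{x\notin J}d_x(n)$ tends to zero as $J$ grows. We may therefore sum (A.16) over all pairs. This gives the stated limit for $\tau_n/n^\beta$ and shows that it is finite. It is positive because each term is.

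*Vertices.* When $\tau$ edges and $K$ vertices have been created, the next new edge discovers a vertex with probability $(a_*+\alpha K)/(a+1+2\tau)$. This chain can be realized with a Pólya urn whose initial weights are $a_*/2$ and $(a+1-a_*)/2$. Each draw of the first color sends a customer to an independent Chinese restaurant with parameters $(\alpha/2,a_*/2)$, and $K$ is the number of occupied tables.

The first color has a positive limiting frequency. If $\alpha>0$, the number of tables after $m$ customers is almost surely asymptotic to a positive finite multiple of $m^{\alpha/2}$. If $\alpha=0$, it is almost surely asymptotic to $(a_*/2)\log m$ ([15], Section 3.3). Substituting the asymptotics of $\tau_n$ completes the proof. ∎
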